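# The Largest Corn Pressure in Silo Cells – An Isoperimetric Form of Janssen's Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1895 H.A. Janssen explained the saturation of pressure in a silo by postulating uniform stress on each slice and a fixed ratio of horizontal to vertical pressure. Later theories substitute other closure relations for these postulates. Here no closure is used. We require only equilibrium, the Mohr–Coulomb inequality, and mobilized friction at the walls. Over all convex profiles of given area and all three-dimensional stress fields, we determine the largest saturation pressure in closed form and show that only the circle attains it. For arbitrary profiles and overloads, an exponential law of Janssen's type bounds the pressure at every depth. Its length scale is set by the area of the profile, while the customary hydraulic radius can underestimate the admissible pressure by an arbitrarily large factor. The derivations are followed by an account of earlier work and a discussion of their scope.

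## 1. The Largest Corn Pressure in Silo Cells

The load in a silo cell is commonly estimated from Janssen's formula [1, 2]. For a profile of area $A$ and circumference $L$, it gives the mean vertical pressure at depth $z$ as

$$p(z)=\gamma\ell_J\,(1-e^{-z/\ell_J}),\qquad \ell_J=\frac{A}{f\,k_J\,L}.\tag{1}$$

Here $\gamma$ is the specific weight, $f$ the wall friction coefficient, and $k_J$ an assumed ratio of horizontal to vertical pressure. The actual stresses depend on how the cell was filled, and they need not be uniform, symmetric, or at yield. A builder may therefore ask how large the pressure can become in any state that the material is able to sustain.

Let $\Omega$ be the profile, a bounded plane Lipschitz domain with outer normal $n$, and let $R=\sqrt{A/\pi}$. The stress $\sigma(x,z)$, positive in compression, consists of the horizontal $2\times2$ block $\sigma_h$, the shear vector $\tau$, and the vertical component $\sigma_z$. Let $p(z)$ be the mean of $\sigma_z$ over $\Omega$. For the angle of internal friction $\varphi$ put

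$$K=\frac{1+\sin\varphi}{1-\sin\varphi},\qquad m=K-1,\qquad b=2K-1,\qquad \ell=\frac{KR}{2f},$$

so that $\tan\varphi=m/(2\sqrt K)$. We assume $0<f<\tan\varphi$ and $f\tan\varphi<1$. The second condition follows from the first when $\varphi\le45^\circ$.

A stress field is *admissible* if

$$\operatorname{div}\sigma_h+\partial_z\tau=0,\qquad \operatorname{div}\tau+\partial_z\sigma_z=\gamma,\tag{2}$$

$$0\le\sigma_{\max}\le K\sigma_{\min},\tag{3}$$

$$\tau\cdot n\ge f\,|\sigma_hn|\quad\text{on the wall}.\tag{4}$$

Condition (3) is the Mohr–Coulomb inequality for the principal stresses. Condition (4) includes Janssen's wall condition $\sigma_hn=p_sn$, $\tau\cdot n=fp_s$, where $p_s$ may now vary along the wall. The field is bounded on finite ranges of depth and may have jumps, with (2) understood weakly. Nothing is prescribed at the top or the bottom.

Define

$$q(\eta)=\frac1{K+1}+\frac{m(K+2)}{(K+1)(5K-1)}\;\frac{(1+b\eta)^{(5K-1)/(2b)}-1}{\eta},\tag{5}$$

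let $\eta_w$ be the root in $(0,1/K)$ of $m\sqrt\eta=f(1+K\eta)$, and set

$$p_*=\frac{\gamma R}{3f}\;\frac{K+\eta_w+(1+b\eta_w)\,q(\eta_w)}{1+K\eta_w}.\tag{6}$$

We shall prove two statements, of which the first is the main result.

**I.** *For every convex profile, every admissible field and every depth $H$,*

$$\frac1H\int_0^Hp(z)\,dz\;\le\;p_*+\frac{4\ell}{H}\,p(0).\tag{7}$$

*The circular cell has an admissible field with $p(z)\equiv p_*$. For each other convex profile, (7) holds with a number strictly smaller than $p_*$.*

**II.** *For every profile, convex or not, every admissible field and every depth,*

$$p(z)\le\frac{\gamma\ell\,(1-e^{-z/\ell})+(1+f\tan\varphi)\,p(0)\,e^{-z/\ell}}{(1-f\tan\varphi)\sqrt{1-2f^2/K}}.\tag{8}$$

Statement II is the easier one and is derived first.

**The weighted balance of a slice.** For a smooth vector field $u(x)$ and a smooth function $w(x)$, let $Q(z)=\int_\Omega(w\sigma_z-u\cdot\tau)\,dx$. By (2) and the divergence theorem,

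$$Q'=\gamma\int_\Omega w-\int_\Omega(\sigma_h:\nabla u-\tau\cdot\nabla w)-\oint(w\,\tau\cdot n-u\cdot\sigma_hn).\tag{9}$$

Janssen's balance is the case $u=0$, $w=1$. Inequality (3) implies Coulomb's inequality on every plane, so that $|\tau|\le\sigma_z\tan\varphi$ and $|\tau\cdot e|\le(e\cdot\sigma_he)\tan\varphi$ for horizontal unit vectors $e$. If $|u|\le fw$, the wall integral in (9) is nonnegative, and

$$(1-f\tan\varphi)\int_\Omega w\sigma_z\le Q\le(1+f\tan\varphi)\int_\Omega w\sigma_z.\tag{10}$$

We use pairs $u=\nabla\psi$, $w=W(\nabla\psi)$. Here $\psi$ is convex with gradient in a closed disc, on which $W(y)$ is smooth and satisfies

$$|y|\le fW(y),\qquad|\nabla W|\le\cot\varphi.\tag{11}$$

With $S=D^2\psi$ one has

$$\sigma_h:\nabla u-\tau\cdot\nabla w=B:S,\qquad B=\sigma_h-\operatorname{sym}(\tau\otimes\nabla W),$$

and $B\ge0$ by (11). We need lower bounds for $B:S$ that hold for all stresses obeying (3). Two remarks simplify this task.

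First, let $S\ge0$, let $c>0$, and let $d$ be any vector. To prove $\sigma_h:S-\tau\cdot d-c\sigma_z\ge0$ under (3), it suffices to test the stresses

$$\sigma_h=(1+|\xi|^2)I+m\,\xi\otimes\xi,\qquad\tau=m\xi,\qquad\sigma_z=K+|\xi|^2,\qquad\xi\in\mathbb R^2.\tag{12}$$

Indeed, the expression equals $\sigma:E$ for a symmetric $3\times3$ matrix $E$ with exactly one negative eigenvalue. Any stress obeying (3) is a nonnegative multiple of $I+m\Pi$ with $0\le\Pi\le I$, and $\Pi:E$ is smallest for a projection of rank one. Such projections give multiples of (12) and their limits.

Second, smoothness of $\psi$ is not needed. Suppose that for almost every $x$, with the pointwise Hessian, $B:S$ is bounded below for all stresses (3) by $c\sigma_z$, or by $c(w\sigma_z-u\cdot\tau)$, with constant $c$. Mollify $\psi$. Since $B\ge0$, Fatou's lemma shows that for each constant $\sigma$ the pair $(u,w)$ obeys the same inequality in the sense of distributions. This inequality has constant coefficients, so it survives mollification of $(u,w)$, as does $|u|\le fw$. We thus obtain smooth pairs on compact subsets of $\Omega$.

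To reach the wall in II, we carry out the construction on a slightly larger domain and let its area tend to $A$. In I we place the origin in $\Omega$, use $\theta^{-1}(u,w)(\theta x)$, and let $\theta\uparrow1$.

**Derivation of II.** On $|y|\le f$ choose

$$W(y)=\sqrt{1-2(f^2-|y|^2)/K}.$$

Then $f^2W^2-|y|^2=(f^2-|y|^2)(1-2f^2/K)\ge0$. Also $\nabla W=2y/(KW)$ has length at most $2f/K\le\cot\varphi$. Hence (11) holds.

Fix $\lambda>0$ so that the density $4/(\lambda KW)^2$ has total mass $A$. Since $W\le1$, we have $\lambda\ge1/\ell$. By the theorems of Brenier and McCann [3, 4], the gradient of a convex function $\psi$ carries area measure on $\Omega$ to this density, and the Jacobian equation holds almost everywhere. Thus $\det S=(\lambda KW/2)^2$, and

$$B:S\ge2\sqrt{\det B\,\det S}=\lambda KW\sqrt{\det B}.$$

Put $d=my/(KW)$, so that $|d|^2\le m^2f^2/K^2\le m/4$. For the stress (12), with $t=|\xi|^2$,

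$$\det B=(1+t)(1+Kt-2d\cdot\xi)-|d|^2t+(d\cdot\xi)^2,$$

and therefore

$$\det B-\Big(1+\frac tK-d\cdot\xi\Big)^2=t\Big[K+1-\frac2K-|d|^2+\Big(K-\frac1{K^2}\Big)t-\frac{2m}K\,d\cdot\xi\Big].$$

The bracket is nonnegative, because $(2m/K)\,d\cdot\xi\le|d|^2+(m/K)^2t$, while $K+1-2/K\ge m$ and $K-K^{-2}\ge(m/K)^2$.

It follows that $B:S\ge\lambda(W\sigma_z-y\cdot\tau)$. Now (9) gives $Q'\le\gamma A-Q/\ell$. Integration together with (10) proves (8).

The simpler choice $W=1$, with uniform density on the disc, gives $\sigma_h:S\ge(\sigma_z/K)\operatorname{tr}S\ge\sigma_z/\ell$. Hence *for arbitrary profiles, (7) holds with $\gamma\ell$ in place of $p_*$.*

**The circular cell.** Let $\rho=|x|$, and define $\eta(\rho)\in[0,\eta_w]$ by

$$\rho\propto\sqrt\eta\,(1+b\eta)^{-(3K-1)/(2b)},\qquad\eta(R)=\eta_w,$$

so that

$$\frac{d\rho}\rho=\frac{1-K\eta}{2\eta(1+b\eta)}\,d\eta.\tag{13}$$

Then $\eta$ is a smooth function of $\rho^2$. Multiply the stress (12), taken at $\xi=\sqrt\eta\,e_\rho$, by $s=\gamma\rho/(2m\sqrt\eta)$:

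$$\sigma_\rho=s(1+K\eta),\qquad\sigma_\vartheta=s(1+\eta),\qquad\sigma_z=s(K+\eta),\qquad\tau=\gamma x/2.$$

By (13), $(\rho\sigma_\rho)'=\sigma_\vartheta$. At the wall $\tau\cdot n=f\sigma_\rho$. The field is therefore admissible.

The function (5) solves

$$2\eta(1+b\eta)\frac{dq}{d\eta}+[2-(K+1)\eta]\,q=K-\eta.\tag{14}$$

Equations (13) and (14) give

$$\frac d{d\rho}\Big\{\rho^2s\,[K+\eta+(1+b\eta)q]\Big\}=3\rho\,\sigma_z,$$

so the mean of $\sigma_z$ is $p_*$.

To this field we attach a radial pair $(u_0e_\rho,w_0)$, defined by

$$u_0=\rho q,\qquad v=u_0',\qquad w_0'=\frac{2\sqrt\eta}m(Kv+q-1),\qquad w_0(R)=\frac{u_0(R)}f.$$

In these terms (14) reads

$$(1-K\eta)\,v+(1-\eta)\,q=K-\eta.\tag{15}$$

By (15), the pair satisfies $\sigma_h:\nabla u-\tau\cdot\nabla w=\sigma_z$ for the circular field, and its wall term vanishes. So (9) shows that the mean $\bar w$ of $w_0$ over the disc is $p_*/\gamma$.

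**Elementary estimates.** Put

$$\zeta=K\eta\in[0,1),\qquad c_2=(1+\eta)q,\qquad c_1=K+\eta-c_2.$$

The exponent in (5) lies between 1 and 2, so $q$ is increasing and concave. Its value and slope at $\eta=0$ give

$$\frac K2\le q\le\frac K2+\frac{m(K+2)}8\,\eta\le\frac{5K+1}8,\qquad v\ge q.\tag{16}$$

From (16) we obtain

$$(1+\eta)(q-1)\le\frac m4(2+\zeta),\qquad m\eta\le c_2-c_1\le\frac59\,\zeta\,(c_1+c_2).\tag{17}$$

To check the two upper bounds, insert the linear bound on $q$. The difference of the two sides is then convex in $\eta$ in the first case, and linear after division by $\eta$ in the second. The endpoints $\eta=0$ and $\eta=1/K$ require $K-2\le m$ and

$$K(K^2-4K+9)+2\ge0,\qquad11K^2-45K+54\ge0,$$

$$K(11K^2-54K+67)+18-2K\ge0.$$

The three quadratics have negative discriminant, and the last inequality is evident also for $K>9$.

In particular $c_1>0$. Since $\gamma w_0(R)=2sq(1+K\eta)$ at the wall, we have $3p_*-2\gamma w_0(R)=2sc_1$ there, and thus

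$$3\bar w>2w_0(R).\tag{18}$$

Let $\Delta_\rho$ be the disc $|y|\le u_0(\rho)$, and let $\Delta=\Delta_R$. From now on, $W(y)=w_0(\rho)$ for $|y|=u_0(\rho)$. The slope of $W$ is $a=w_0'/v\ge0$.

By (15), the inequality $a\le\cot\varphi$ is equivalent to $(q-1)(1+\sqrt{\eta/K})\le m$. This follows from (17) and $3(1+\sqrt\eta)\le4(1+\eta)$. Further, $u_0-fw_0$ has derivative $v(1-fa)>0$ and vanishes at $R$. Hence $W$ satisfies (11).

**A matrix inequality.** Call a matrix $S\ge0$ *good at $y$* if $B:S\ge\sigma_z$ for all stresses (3). The good matrices form a closed set, which is preserved under multiplication by numbers $\ge1$. We seek a convex $\psi$ on $\Omega$ with good Hessian and a small mean of $W(\nabla\psi)$.

Prescribing $\det D^2\psi$, as in II, is not sharp. For the circular field, the two terms of $B:S$ are in the ratio $c_1:c_2$, so the inequality of arithmetic and geometric means is strict. We remove this loss by shifting the Hessian. Define

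$$\chi(\rho)=\exp\Big[-\int_\rho^R\Big(\frac{c_2}{c_1}-1\Big)\frac{d\rho'}{\rho'}\Big],\qquad X=\chi\rho,\qquad V=\rho-X.$$

Then $V>0$ for $0<\rho<R$. Let $\Phi_0$ and $\Theta$ be radial functions on $\Delta$ whose radial derivatives at $|y|=u_0(\rho)$ are $X$ and $V$. Both are smooth. In the frame with $e_1$ along $y$,

$$D^2\Phi_0=\operatorname{diag}\Big(\frac{\chi c_2}{c_1v},\frac\chi q\Big),\qquad N:=D^2\Theta=\operatorname{diag}\Big(\frac1v,\frac1q\Big)-D^2\Phi_0.$$

Put $g=\det D^2\Phi_0>0$. We claim:

*If $S>0$ is not good at $y$, then*

$$S^{-1}-N>0\quad\text{and}\quad\det(S^{-1}-N)>g.\tag{19}$$

We begin with a bound on $\chi$. By (17), $c_2/c_1-1\le10\zeta/(9-5\zeta)$. Using (13), $1+b\eta\ge1+\zeta$ and $(9-5\zeta)(1+\zeta)\ge8$, we find $\ln(1/\chi)\le\frac5{16}(1-\zeta)^2$. As $e^{5/16}<11/8$, convexity of the exponential gives

$$0\le\varepsilon:=\frac{c_1}{c_2}\Big(\frac1\chi-1\Big)\le\frac38(1-\zeta)^2.\tag{20}$$

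Write

$$S=\begin{pmatrix}v(1+\alpha)&\omega\\ \omega&q(1+\beta)\end{pmatrix},\qquad T=\operatorname{tr}S-1,\qquad T_0=v+q-1>0,$$

$$l=q\beta-(q-1)\alpha,\qquad\Lambda=c_1\alpha+c_2\beta=(1+\eta)l+m\alpha,\qquad k=(1+\eta)(1-\varepsilon).$$

Note that $T=T_0(1+\alpha)+l$. Expansion of the determinants gives

$$g\det S-\det(I-SN)=\frac\chi{c_1}\,G,\qquad G=\Lambda+k\Big(q\alpha\beta-\frac{\omega^2}v\Big).\tag{21}$$

We show that $G\ge0$ forces $S$ to be good. For the stress (12) with $\xi=\sqrt\eta\,e_1+\delta$, relation (15) yields

$$\begin{aligned}B:S-\sigma_z&=(1+|\xi|^2)\,T+m\,(\xi\cdot S\xi-a\,\xi\cdot Se_1-1)\\&=\Lambda+2\sqrt\eta\,J\cdot\delta+T|\delta|^2+m\,\delta\cdot S\delta,\end{aligned}\tag{22}$$

where $J=(l,\,-T_0\omega/v)$. Moreover, identically,

$$\begin{aligned}T\Lambda-\eta|J|^2=T_0G&+\frac{T_0\omega^2}v\Big(k-\frac{\eta T_0}v\Big)\\&+l^2+[m+T_0(1+\eta)\varepsilon]\,\alpha l+T_0[m-k(q-1)]\,\alpha^2.\end{aligned}\tag{23}$$

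The term in $\omega^2$ is nonnegative. Indeed, (16) gives $T_0/v\le\max(1,q)$, and so $\eta T_0/v\le\frac58(1+\eta)\le k$.

For the second line of (23), relation (15) gives $T_0=m[1-(q-1)\eta]/(1-\zeta)$. By (20), $q\ge\frac12$ and $\eta\le\zeta$,

$$T_0(1+\eta)\varepsilon\le\tfrac38\,m\,(1+\tfrac\zeta2)(1-\zeta^2)\le\tfrac38\cdot\tfrac{17}{16}\,m<\tfrac25\,m.$$

By (17), $k(q-1)\le m(2+\zeta)/4$ and $(q-1)\eta\le\zeta(2+\zeta)/4$. Hence

$$T_0[m-k(q-1)]\ge m^2\,\frac{(4-2\zeta-\zeta^2)(2-\zeta)}{16(1-\zeta)}=m^2\,\frac{8(1-\zeta)+\zeta^3}{16(1-\zeta)}\ge\frac{m^2}2.$$

Since $(7/5)^2<2$, the second line of (23) is a positive definite form in $(\alpha,l)$.

Now let $G\ge0$. If $\Lambda$ were negative, then $\alpha\beta>0$, so both factors would be negative. As $\alpha\ge-1$, we would have $kq\alpha\beta\le c_2|\beta|<-\Lambda$, contradicting $G\ge0$. Thus $\Lambda\ge0$.

If $\Lambda>0$, then (23) gives $T\ge\eta|J|^2/\Lambda$. If $\Lambda=0$, it gives $\alpha=l=0$ and $\eta|J|^2=0$, whence $T=T_0>0$. In both cases (22) is nonnegative, and $S$ is good.

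Finally, if $S$ is not good, neither is $tS$ for $0<t\le1$. By (21), $\det((tS)^{-1}-N)>g$ for all these $t$. This matrix is positive definite for small $t$ and never singular, so it stays positive definite. This proves (19).

**Construction of $\psi$.** Let $\Omega$ be convex and contain the origin. Put

$$\mathcal M(y)=\{M\ge0:\ M\ge N(y),\ \det(M-N(y))\ge g(y)\}.$$

This set is preserved under addition of nonnegative matrices, and hence under multiplication by numbers $\ge1$. For $\nu>0$, let $\mathcal H$ consist of the convex continuous functions $h$ on $\Delta$ with

$$\nabla h\in\overline\Omega,\qquad e^{-\nu h}D^2h\in\mathcal M(y)\qquad\text{almost everywhere}.\tag{24}$$

The class contains $t|y|^2-C$ for small $t>0$ and large $C$. Its members have a common Lipschitz constant, so their oscillation is at most a number $C_0$ independent of $\nu$.

For $h\in\mathcal H$ put $\kappa=\min e^{\nu h}$ and $\Phi=h/\kappa-\Theta$. The singular part of the Hessian of $h$ is nonnegative. Therefore $\Phi$ is convex, and $\det D^2\Phi\ge g$ almost everywhere. We claim that for $0<\rho<R$ the gradient image has area

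$$|\partial h(\Delta_\rho)|\ge\kappa^2\Big[\pi\rho^2+\frac VX\,\Sigma(\rho)\Big],\tag{25}$$

where

$$\Sigma(\rho)=\int_{\operatorname{int}\Delta_\rho}(\operatorname{cof}D^2\Phi_0:D^2\Phi-2g).$$

Here $D^2\Phi$ is read as a measure, and $\Sigma\ge0$ by the inequality of the means.

Suppose first that $\Phi$ is smooth, and let $Z$ be the integral of its radial derivative over the polar angle on $\partial\Delta_\rho$. Cofactor matrices of Hessians are free of divergence, so

$$\int_{\Delta_\rho}\operatorname{cof}D^2\Phi_0:D^2\Phi=XZ,\qquad\int_{\Delta_\rho}\operatorname{cof}N:D^2\Phi=VZ.$$

Also $\int_{\Delta_\rho}g=\pi X^2$ and $\int_{\Delta_\rho}\det N=\pi V^2$. Thus $XZ=2\pi X^2+\Sigma$, and

$$\int_{\Delta_\rho}\det(D^2\Phi+N)\ge\pi X^2+VZ+\pi V^2=\pi\rho^2+\frac VX\,\Sigma.$$

The general case follows by mollification. Concavity of $\sqrt{\det}$ preserves the bound $\det D^2\Phi\ge g$ up to a uniformly small error, and Monge–Ampère measures converge weakly under uniform convergence of convex functions [5]. This proves (25).

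Since $\Omega$ is convex, $\partial h(\Delta_\rho)\subset\overline\Omega$ for $\rho<R$. Letting $\rho\to R$ in (25) gives $\kappa\le1$. In particular, $\mathcal H$ is bounded above.

The class $\mathcal H$ is closed under maxima, since the derivatives of two members agree almost everywhere on the set where the members coincide. It is also closed under uniform limits. For convex $h$, the Hessian condition in (24) is equivalent to the distributional inequalities

$$P:(D^2h-e^{\nu h}N)\ge2e^{\nu h}\sqrt{g\det P}\qquad\text{for all constant matrices }P>0,$$

and these pass to the limit. Thus $\mathcal H$ has a largest member, which we now call $h$. Set

$$\psi(x)=\max_{y\in\Delta}\,[x\cdot y-h(y)],\qquad\hat\kappa=\max e^{\nu h}\le\kappa e^{\nu C_0}.$$

Let $x_0\in\Omega$ be a point where $\psi$ is twice differentiable. Put $y_0=\nabla\psi(x_0)$, $S=D^2\psi(x_0)$ and $\kappa_0=e^{\nu h(y_0)}$. Suppose that $\kappa_0S$ is not good at $y_0$. Then neither is $\kappa_0(S+2tI)$ for some small $t>0$. Consider the paraboloids

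$$h_t(y)=h(y_0)+x_0\cdot(y-y_0)+\tfrac12(y-y_0)\cdot(S+tI)^{-1}(y-y_0).$$

Inserting $x=x_0+(S+tI)^{-1}(y-y_0)$ into $h(y)\ge x\cdot y-\psi(x)$ shows that $h\ge h_t>h_{2t}$ for $y\in\Delta$ near $y_0$, $y\ne y_0$.

By (19) and continuity, the paraboloid $h_{2t}$, raised by any sufficiently small constant, satisfies (24) in a fixed neighborhood of $y_0$ in $\Delta$. Taking its maximum with $h$ there produces a larger member of $\mathcal H$, which is impossible. This argument applies also when $y_0$ lies on the rim of $\Delta$. Consequently *$\hat\kappa D^2\psi$ is good at $\nabla\psi$ almost everywhere in $\Omega$.*

**Derivation of I.** Take $u=\hat\kappa\nabla\psi$ and $w=\hat\kappa W(\nabla\psi)$. Almost everywhere on $\partial h(\Delta_\rho)$ we have $|\nabla\psi|\le u_0(\rho)$. So (25) bounds the mean of $w$:

$$\begin{aligned}\langle w\rangle&\le\hat\kappa\Big[w_0(R)-\frac1A\int_0^Rw_0'\,|\partial h(\Delta_\rho)|\,d\rho\Big]\\&\le e^{\nu C_0}\,\kappa\,\big[w_0(R)-\kappa^2(w_0(R)-\bar w)\big]\le e^{\nu C_0}\,\bar w.\end{aligned}\tag{26}$$

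The last step holds because, by (18), the cubic in $\kappa$ increases strictly on $[0,1]$.

Equation (9) now gives $Q'+Ap\le\gamma A\langle w\rangle$. By (10), $Q(H)\ge0$. For small $\nu$, (10) and (16) also give $Q(0)\le4\ell A\,p(0)$. Integrating over the depth and letting $\nu\to0$ proves (7).

If $\liminf_{\nu\to0}\langle w\rangle<\bar w$, the same argument gives (7) with a smaller constant. Otherwise (26) forces $\kappa\to1$. A subsequence of the functions $h-\min h$ then converges to a convex function satisfying (24) with $\nu=0$, to which (25) applies with $\kappa=1$.

Passing to the limit in the first line of (26) shows that $\Sigma=0$ for almost every $\rho$. Hence $D^2\Phi$ has no singular part, and equality in the inequality of the means gives $D^2\Phi=D^2\Phi_0$. The limit function is therefore $\Phi_0+\Theta$ up to an affine function. Its gradient fills a disc of radius $R$ inside $\overline\Omega$. Since $A=\pi R^2$, the profile is that disc. This completes the proof of I.

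**The pressure from below.** Let a convex profile contain the disc $|x|<r$ and lie within $|x|\le r_1$, and assume Janssen's wall condition. For $u=fx/r$ and $w=1$, the wall integral in (9) is nonpositive, because $x\cdot n\ge r$. Since $\operatorname{tr}\sigma_h\le2K\sigma_z$,

$$Q'\ge\gamma A-\frac{2Kf}r\,Ap,\qquad|Q-Ap|\le\varepsilon_1Ap,\qquad\varepsilon_1=\frac{r_1}r\,f\tan\varphi.$$

By II, $Q$ is bounded, so in an infinitely deep cell

$$\liminf_{H\to\infty}\frac1H\int_0^Hp\,dz\ge\frac{\gamma r}{2Kf}.\tag{27}$$

If $\varepsilon_1<1$, integration also gives $(1+\varepsilon_1)\,p(z)\ge\gamma\ell_1(1-e^{-z/\ell_1})$ with $\ell_1=(1-\varepsilon_1)r/(2Kf)$.

**Sharpness of II for smooth walls.** In the circular cell fix $1<K'<K$ and put $\ell'=K'R/(2f)$. Let $p$ solve $dp/dz=\gamma-p/\ell'$, with $p(0)$ a fixed positive multiple of $\gamma\ell'$. The field

$$\sigma_z=p,\qquad\tau=\frac{p\,x}{2\ell'},\qquad\sigma_h=\Big[\frac p{K'}+\frac{\rho^2-R^2}4\,\frac{d^2p}{dz^2}\Big]I$$

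satisfies (2) and Janssen's wall condition exactly. It differs from $p\operatorname{diag}(1/K',1/K',1)$ by a relative amount $O(f)$, so (3) holds for small $f$. Letting $f\to0$ and then $K'\to K$, the ratio of the two sides of (8) tends to one at all depths.

**Failure of the hydraulic radius.** One might expect $2A/L$ to be usable in place of $R$, as in (1). To see that it is not, fix $1<j<K'<K$ and $1+1/(2j)<\mu<3/2$. For small $c$, choose $\lfloor c^{-3/2}\rfloor$ disjoint discs of radius $c$ in the unit disc. Insert a vertical tube of radius $c^\mu$ at the center of each.

In the ring around each tube put $\sigma_\rho=(\rho/c)^{j-1}$ and $\sigma_\vartheta=j\sigma_\rho$, in local polar coordinates. Elsewhere put $\sigma_h=I$. This field is in horizontal equilibrium and presses normally on all walls. As $c\to0$, we have $A\to\pi$ and $L\to\infty$, while the area of the rings tends to zero. The total force on the tubes is $O(c^{(\mu-1)j-1/2})$, so $\oint p_s\to2\pi$.

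Let $\sigma_z$ be $K'$ times the smaller eigenvalue of $\sigma_h$. Let $\tau=f\nabla U$, where $U$ solves the Neumann problem $\nabla^2U=A^{-1}\oint p_s$, $\partial_nU=p_s$. For fixed $c$ and small $f$, the resulting field is admissible with $\gamma=fA^{-1}\oint p_s$. The quantity $fp/\gamma$ tends to $K'/2$ as $c\to0$, whereas (1) predicts $A/(k_JL)\to0$.

Thus *the admissible saturation pressure can come arbitrarily close to $\gamma\ell$ while exceeding the prediction (1) by an arbitrarily large factor.* The material arches around the tubes.

**Example 1.** For $\varphi=30^\circ$, that is $K=3$, the formulas give the following pressures in a circular cell, in units of $\gamma R$.

| $f$ | lower bound (27) | maximum $p_*$ | $\gamma\ell$ |
|---|---|---|---|
| 1/5 | 0.83 | 7.44 | 7.50 |
| 1/3 | 0.50 | 4.39 | 4.50 |
| 1/2 | 0.33 | 2.82 | 3.00 |

In general, expansion of (6) gives

$$p_*=\gamma\ell\,\Big[1-\frac{K+2}{4K(K-1)}\,f^2+O(f^4)\Big].$$

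**Example 2.** For Janssen's cell of $4\times4$ m take $\gamma=0.8$ t/m³ and $f=1/3$, and assume $\varphi=30^\circ$. No convex cell of this area can have a saturation pressure above $p_*=7.93$ t/m². For the square itself, (27) gives at least 0.8 t/m². Here $x\cdot n=r$ on every wall, so the pair used for (27) also gives the upper bound $\gamma Kr/(2f)=7.2$ t/m². Janssen's fitted value is 4.0 t/m².

## 2. The Bounds and Their Predecessors

The early history is traced by Sperl [2]. Hagen predicted saturation in 1852, and Roberts related the saturation pressure to the inscribed circle in 1882. Inequality (27) shows that Roberts' rule survives as a lower bound for all convex profiles.

Walker [6] and Walters [7] corrected (1) for the variation of stress across a slice, assuming the material to be at yield. Horne and Nedderman [8] solved the plane yield equations by characteristics, and Nedderman [9] reviews these theories. Other work closes the equations by a linear relation among stresses [10, 11], by uniform vertical pressure [12], or by elasticity [13]. Krishnaraj and Nott [14] study how deposition determines the static stress. These approaches describe particular states. Statements I and II cover all states obeying (2)–(4) at once.

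The closest predecessor in spirit is Cowin [15]. He derived Janssen's formula for general profiles from averaged stresses, and showed that it is a lower bound when friction is incompletely mobilized. The ratio of mean wall pressure to mean vertical pressure remains an input of his theory. The example with tubes shows that (3) does not bound this ratio from below. We know of no earlier determination of the largest pressure over both profiles and stress fields.

Several ingredients are borrowed. The circular field is the classical active state under the hypothesis of Haar and von Kármán, cf. [9]. What is new is its extremal property, which makes that hypothesis unnecessary for the maximum. Testing equilibrium with virtual velocities, as in (9), is the kinematic method of limit analysis [16].

The use of a transport map with the inequality of the means goes back to the Knothe–Gromov proof of the isoperimetric inequality, see [17]. Serre [18] applied Brenier's map to positive tensors of vanishing divergence, and our derivation of II adapts his idea. The largest-subsolution argument is Perron's method [19], and the factor $e^{\nu h}$ is a standard device for problems with prescribed gradient image, cf. [20]. The shift $N$ and the inequalities (19) and (25), which make the bound exact at finite friction, are specific to the present work.

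## 3. Impact on Janssen's Formula

Sperl [2] lists three objections to Janssen's model: friction is taken as fully mobilized, the vertical and horizontal stresses are treated as proportional principal stresses, and the stress is taken as uniform on each slice. The second and third assumptions are absent here. Some form of the first is indispensable, since hydrostatic stress satisfies (2) and (3) and never saturates. Partial mobilization is covered by (4) if $f$ is read as the smallest mobilized ratio.

A further difficulty named there concerns large overloads. Measured pressures can depend non-monotonically on depth and overshoot the saturation value [11, 21]. Inequality (8) does not predict this effect, but it limits it. Whatever the size and distribution of the overload, its contribution to the bound decays on the length $\ell$.

The exact statement I concerns the pressure averaged over depth, and its extremal field carries a matching load at the top. We have not shown that a filling procedure starting from a free surface reaches that field. For non-convex profiles we have shown only that the supremum lies between $p_*$ and $\gamma\ell$. These differ by 2.5% for $\varphi=30^\circ$ and Janssen's wall friction $f\approx1/3$. Whether the circle remains optimal in that larger class is open.

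## References

1. H.A. Janssen, Z. Ver. Dtsch. Ing. **39**, 1045 (1895).
2. M. Sperl, Granular Matter **8**, 59 (2006); arXiv:cond-mat/0511618.
3. Y. Brenier, Comm. Pure Appl. Math. **44**, 375 (1991).
4. R.J. McCann, Adv. Math. **128**, 153 (1997).
5. C.E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser (2001), Ch. 1.
6. D.M. Walker, Chem. Eng. Sci. **21**, 975 (1966).
7. J.K. Walters, Chem. Eng. Sci. **28**, 13 (1973).
8. R.M. Horne, R.M. Nedderman, Powder Technol. **14**, 93 (1976).
9. R.M. Nedderman, *Statics and Kinematics of Granular Materials*, Cambridge University Press (1992).
10. J.-P. Bouchaud, M.E. Cates, P. Claudin, J. Phys. I France **5**, 639 (1995).
11. L. Vanel et al., Phys. Rev. Lett. **84**, 1439 (2000).
12. T. Pipatpongsa, S. Heng, J. Solid Mech. Mater. Eng. **4**, 1237 (2010).
13. G. Ovarlez, E. Clément, Eur. Phys. J. E **16**, 421 (2005).
14. K.P. Krishnaraj, P.R. Nott, *The stress in static granular media under gravity*, J. Fluid Mech. (2024).
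15. S.C. Cowin, J. Appl. Mech. **44**, 409 (1977).
16. D.C. Drucker, W. Prager, H.J. Greenberg, Quart. Appl. Math. **9**, 381 (1952).
17. A. Figalli, F. Maggi, A. Pratelli, Invent. Math. **182**, 167 (2010).
18. D. Serre, Ann. Inst. H. Poincaré C **35**, 1209 (2018).
19. H. Ishii, Duke Math. J. **55**, 369 (1987).
20. J. Urbas, J. Reine Angew. Math. **487**, 115 (1997).
21. G. Ovarlez, C. Fond, E. Clément, Phys. Rev. E **67**, 060302 (2003).
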